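\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Boundary conditions of arbitrary real index]{Schr\"{o}dinger operators with distributional potentials and boundary conditions of arbitrary real index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
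We characterize the eigenvalues and norming constants of one-dimensional Schr\"{o}dinger operators with distributional potentials and boundary conditions of arbitrary real index. The previously known characterizations concern integer indices. As a special case, we describe the spectral data of perturbed Bessel operators with distributional or square integrable potentials for every real angular momentum $l \ge -1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectral theory of the equation
\begin{equation} \label{eq:SL}
  -y'' + q y = \lambda y, \qquad x \in (0, \pi),
\end{equation}
with a potential $q \in \WW_2^{-1}(0, \pi)$ goes back to Savchuk and Shkalikov \cite{SS03} and to Hryniv and Mykytyuk \cite{HM03}. Guliyev \cite{G19} extended it to boundary conditions containing rational Herglotz--Nevanlinna functions of $\lambda$. He attached an integer \emph{index} to each such condition, equal to $-1$ in the Dirichlet case and to $0$ in the Robin case. By \cite[Theorem 5.1]{G19}, two sequences are the eigenvalues and norming constants of a (unique) problem with integer indices $M, N \ge -1$ if and only if
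\begin{equation} \label{eq:order}
  \lambda_0 < \lambda_1 < \ldots, \qquad \gamma_n > 0,
\end{equation}
and, with $L := (M + N)/2$,
\begin{equation} \label{eq:rough}
  \sqrt{\lambda_n} = n - L + \ell_2(1), \qquad \gamma_n = \frac{\pi}{2} (n - L)^{2M} (1 + \ell_2(1)).
\end{equation}
In \cite{G23} he showed that a singularity $l(l+1)/x^2$ with integer $l$ acts as a boundary condition of index $-l-1$, and characterized the spectral data for all integers $M$, $N$ and square integrable potentials. Stability was later studied by Bondarenko \cite{B25}.

Problems with one such singularity and integer $l$ had been studied by Guillot and Ralston \cite{GR88}, Carlson \cite{C93} and Serier \cite{S07}. Albeverio, Hryniv and Mykytyuk \cite{AHM07} described their spectral data for distributional potentials. Non-integer $l$ occur for radial operators in even dimensions. For them there are uniqueness theorems and reconstruction procedures \cite{ZS94}, \cite{C97}, \cite{FY05}, \cite{KST10}, but we know of no description of the spectral data by their asymptotics. The recent results \cite[Theorem 1.1]{DLL26} and \cite[Theorem 8.6 in the source labelling; local solvability]{XYBX26}, which involve the existence of potentials with prescribed data, also assume that $l$ is an integer.

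In this paper we remove the restriction to integers altogether. We define boundary conditions of every real index and prove (Theorem~\ref{thm:main}) that \emph{for all real $M$ and $N$ the conditions \eqref{eq:order}--\eqref{eq:rough} characterize the spectral data, and these data determine the problem}. Integer indices $M \ge -1$ give the boundary conditions of \cite{G19}. The index $M = -l-1 \le -1/2$ corresponds exactly to potentials in $l(l+1)x^{-2} + \WW_2^{-1}$ near the endpoint, including the critical case $l = -1/2$. The remaining indices correspond to milder singularities, accompanied for $M > 1/2$ by a boundary condition depending on $\lambda$.

We also prove (Theorem~\ref{thm:L2}) that for $M, N \in (-\infty, -1/2] \cup \mathbb{Z}$ the potential is square integrable, apart from its inverse square terms, if and only if
\begin{equation} \label{eq:fine}
  \sqrt{\lambda_n} = n - L + \frac{\omega}{n} + \ell_2\Big(\frac{1}{n}\Big), \qquad \gamma_n = \frac{\pi}{2} (n - L)^{2M} \Big(1 + \ell_2\Big(\frac{1}{n}\Big)\Big)
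\end{equation}
for some real $\omega$. This extends the characterization of \cite{G23} to all real $l \ge -1/2$, at either or both endpoints.

Darboux transformations \cite{C55}, which we use as in \cite{G19} and \cite{G23}, change the indices by integers. They therefore cannot reduce our problems to classical ones. Instead, we approximate the given data by finite modifications of the data of a Bessel model, and estimate the approximating problems from each endpoint separately. Several ingredients are borrowed. Finite modifications are used in \cite{PT87} and amount here to double commutation \cite{GT96}. The estimate rests on the Gelfand--Levitan equation, which we derive by the method of spectral mappings \cite{FY01}. The Riccati representation of distributional potentials is studied in \cite{KPST05}.

The paper has the following structure. Section~\ref{sec:prelim} introduces the boundary conditions and the spectral data. Section~\ref{sec:transf} describes the transformations between problems. Section~\ref{sec:direct} contains the asymptotics of the spectral data. In Section~\ref{sec:inverse} we prove the two characterizations and apply the first of them to inverse problems by two spectra and by one spectrum.

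\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

All coefficients are real. We assume that $q = \sigma'$ with $\sigma \in \LL_{2,\mathrm{loc}}(0, \pi)$, put $y^{[1]} := y' - \sigma y$, and read \eqref{eq:SL} as $-(y^{[1]})' - \sigma y^{[1]} - \sigma^2 y = \lambda y$. If $y_1$, $y_2$ are solutions for $\lambda = \mu_1, \mu_2$, then $W(y_1, y_2) := y_1 y_2^{[1]} - y_1^{[1]} y_2$ has derivative $(\mu_1 - \mu_2) y_1 y_2$.

Let $\rho$ be a solution for a real value $\lambda = \Lambda$ which is positive on some interval, and put $w := \rho'/\rho$. On that interval $q = w' + w^2 + \Lambda$, and $w - \sigma$ is continuous. We call $z := y/\rho$ and $p := W(\rho, y)$ the \emph{$\rho$-coordinates} of $y$. They turn \eqref{eq:SL} into
\begin{equation} \label{eq:system}
  z' = \rho^{-2} p, \qquad p' = (\Lambda - \lambda) \rho^2 z.
\end{equation}
Hence $D_\rho y := p/\rho = y' - w y$ solves the equation with potential $q - 2w'$. The function $1/\rho$ solves this new equation for $\lambda = \Lambda$, and the $1/\rho$-coordinates of $D_\rho y$ are $(p, (\Lambda - \lambda) z)$. For solutions with the same $\lambda$ this gives
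\begin{equation} \label{eq:darboux}
  D_{1/\rho} D_\rho y = (\Lambda - \lambda) y, \qquad W(D_\rho y_1, D_\rho y_2) = (\lambda - \Lambda) W(y_1, y_2).
\end{equation}

The letter $f$ denotes a rational Herglotz--Nevanlinna function
\[
  f(\lambda) = h_0 \lambda + h + \sum_{i=1}^d \frac{\delta_i}{h_i - \lambda}, \qquad h_0 \ge 0, \quad \delta_i > 0, \quad h_1 < \ldots < h_d.
\]
Its index $\ind f$ is $2d + 1$ if $h_0 > 0$ and $2d$ otherwise. We put $f_\downarrow := \prod_i (h_i - \lambda)$ and $f_\uparrow := f f_\downarrow$. Suppose that $f \not\equiv 0$, that $\Lambda$ lies below the poles of $f$, and that $f(\Lambda) \le 0$. By \cite[Lemma 3.1]{G19},
\begin{equation} \label{eq:star}
  f^*(\lambda) := (\Lambda - \lambda)/f(\lambda)
\end{equation}
is a function of the same kind. Its index is $\ind f - 1$ if $f(\Lambda) = 0$ and $\ind f + 1$ if $f(\Lambda) < 0$. Clearly $\Lambda$ lies below its poles.

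We write $a_n = \ell_2(n^{-\vartheta})$ if $\{n^\vartheta a_n\} \in \ell_2$. Finitely many terms are disregarded in all asymptotic formulas. We write $g_1 \approx g_2$ if, for some $\delta > 0$, the quotient $g_1/g_2$ belongs to $\WW_2^1(0, \delta)$ and does not vanish at $0$.

We use Hardy's inequalities: the maps $g \mapsto x^{-1} \int_0^x g$ and $g \mapsto x^{\alpha - 1} \int_x^\delta t^{-\alpha} g(t) \,\du t$, $\alpha > 1/2$, are bounded in $\LL_2(0, \delta)$. Further, if $\kappa_n \in \mathbb{C}$, $|\kappa_n - n| \le C_0$, and $c \ne 0$ is an integer, then the maps
\begin{equation} \label{eq:bessel}
  \{a_n\} \mapsto \sum_{n \ge 1} a_n e^{\iu c \kappa_n x}, \qquad \{a_n\} \mapsto \sum_{n \ge 1} \frac{a_n}{1 + n x}
\end{equation}
are bounded from $\ell_2$ to $\LL_2(0, \pi)$, with bounds depending only on $C_0$ and $c$. For the first map, expand $e^{\iu c (\kappa_n - n) x}$ in a power series and use Parseval's identity. For the second, use Hilbert's inequality.

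\begin{lemma} \label{lem:hardy}
\textup{(a)} Let $\rho \in \LL_2(0, \delta)$ be positive with $x \rho^2(x) \le C \int_0^x \rho^2$. Let $z \in \WW_2^1(0, \delta)$, $z(0) = 1$, and $A \ge 0$. Then $A + \int_0^x \rho^2 z^2 \approx A + \int_0^x \rho^2$.

\textup{(b)} If $\rho \approx x^\nu$ with $\nu > 3/4$, then $\rho \, (A + \int_x^\delta \rho^{-2}) \approx x^{1 - \nu}$ for every real $A$.
\end{lemma}
\begin{proof}
(a) Denote the two sides by $\eta_1$ and $\eta$. Then $\eta_1/\eta \to 1$ as $x \to 0$, and
\[
  |(\eta_1/\eta)'| = \rho^2 \eta^{-2} |z^2 \eta - \eta_1| \le \rho^2 \eta^{-1} \int_0^x |(z^2)'| \le \frac{C}{x} \int_0^x |(z^2)'| \in \LL_2.
\]

(b) Put $\alpha := 2\nu - 1 > 1/2$ and $g := x^{2\nu} \rho^{-2} \in \WW_2^1$. Integration by parts gives
\[
  \alpha x^\alpha \Big( A + \int_x^\delta \rho^{-2} \Big) = g(x) + C x^\alpha + x^\alpha \int_x^\delta t^{-\alpha} g'(t) \,\du t.
\]
The right-hand side belongs to $\WW_2^1$ and equals $g(0) \ne 0$ at $0$.
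\end{proof}

\subsection{Boundary conditions of real index} \label{ss:bc}

Let $\rho$ be a solution for $\lambda = \Lambda \in \mathbb{R}$ which is positive near $0$. We say that the triple $(\Lambda, \rho, f)$ has \emph{index} $M$ in the following two cases.
\begin{itemize}
\item[(i)] $M \le -1/2$, $f = 0$ and $\rho \approx x^{-M}$.
\item[(ii)] $M > -1/2$, both $\rho$ and $1/\rho$ are square integrable near $0$, $\ind f = m := \lceil M - 1/2 \rceil$, and $v \approx x^\theta$. Here $j := \lceil M \rceil$, $\theta := j - M \in [0, 1)$, and
\[
  v := \begin{cases}
    \rho \, \big( 1 - f(\infty) \int_0^x \rho^{-2} \big), & j \text{ even},\ m = j, \\
    \rho \int_0^x \rho^{-2}, & j \text{ even},\ m = j - 1, \\
    \rho^{-1} \big( h_0 + \int_0^x \rho^2 \big), & j \text{ odd}.
  \end{cases}
\]
\end{itemize}
The corresponding \emph{boundary condition of index $M$} requires that the $\rho$-coordinates of $y$ have finite limits at $0$ and that
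\[
  f_\downarrow(\lambda) p(0) + f_\uparrow(\lambda) z(0) = 0.
\]
A \emph{regular solution} is a solution $\varphi(x, \lambda)$ with $(z(0), p(0)) = c \, (f_\downarrow(\lambda), -f_\uparrow(\lambda))$, where $c > 0$ is a constant. It exists, is unique for a given $c$, and is entire in $\lambda$. In case (ii) this holds because \eqref{eq:system} has summable coefficients. In case (i) it follows by iterating
\begin{equation} \label{eq:volterra}
  z(x) = c + (\Lambda - \lambda) \int_0^x \rho^{-2}(t) \int_0^t \rho^2(\xi) z(\xi) \,\du \xi \,\du t,
\end{equation}
which also shows that $z' = O(x)$. In case (i) every solution with bounded $z$ has $p(0) = 0$, because $\rho^{-2}$ is not summable. We identify boundary conditions that have the same regular solutions.

\begin{lemma} \label{lem:gauge}
Let $(\Lambda, \rho, f)$ have index $M$. Let $\rho_1$ be a real solution for $\lambda = \Lambda_1 \in \mathbb{R}$ such that $\rho_1/\rho$ has a finite positive limit at $0$. Then the same boundary condition is defined by a triple $(\Lambda_1, \rho_1, f_1)$ of index $M$, in which $f_1$ is an increasing affine function of $f$.
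\end{lemma}
\begin{proof}
Replacing $(\rho, f)$ by $(a\rho, a^2 f)$ with $a > 0$ changes nothing. So we may assume that the $\rho$-coordinates $(z_1, p_1)$ of $\rho_1$ satisfy $z_1(0) = 1$. The $\rho_1$-coordinates of $y$ are $(z/z_1, z_1 p - p_1 z)$, and we take $f_1 := f + p_1(0)$. In case (i) we have $p_1(0) = 0$ and $z_1' = O(x)$, which suffices. In case (ii) let $v_1$ be the function $v$ of the new triple.

If $j$ is even, then $v$ and $v_1$ are solutions for $\Lambda$ and $\Lambda_1$ whose $\rho$-coordinates agree at $0$, and $v_1/v \to 1$. Thus $(v_1/v)' = (\Lambda - \Lambda_1) v^{-2} \int_0^x v v_1 = O(x)$, and $v_1 \approx v$.

If $j$ is odd, put $\eta := h_0 + \int_0^x \rho^2$. Then $(1/\eta)' = -v^{-2}$, so $1/\rho = v/\eta = v \, (C + \int_x^\delta v^{-2})$ with $C > 0$. Hence $1/\rho$ is comparable to $x^\theta$, $x^{1/2} \ln(1/x)$ or $x^{1-\theta}$, according as $\theta < 1/2$, $\theta = 1/2$ or $\theta > 1/2$. Therefore $z_1' = \rho^{-2} p_1$ is bounded and $x \rho^2 \le C \int_0^x \rho^2$. Lemma~\ref{lem:hardy}(a) gives $v_1 \approx v$.
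\end{proof}

In particular, whenever $\Lambda$ lies below the poles of $f$ we may take $\rho = \varphi(\cdot, \Lambda)$, and then $f(\Lambda) = 0$. For every $M \le 0$, the boundary conditions of index $M$ are thus those given by triples $(\Lambda, \rho, 0)$ with $\rho \approx x^{-M}$. The next lemma puts the definition in familiar terms.

\begin{lemma} \label{lem:familiar}
\textup{(a)} Let $M = -l-1 \le -1/2$. A boundary condition of index $M$ exists if and only if $q - l(l+1)x^{-2} \in \WW_2^{-1}(0, \delta)$ for small $\delta$. It is unique and reads $y = O(x^{l+1})$.

\textup{(b)} If $|M - m| < 1/4$ for an integer $m \ge 0$, then the requirement $v \approx x^\theta$ is equivalent to $\rho \approx x^{(-1)^m (m - M)}$.

\textup{(c)} Let $M \ge 0$ be an integer. Boundary conditions of index $M$ exist if and only if $\sigma \in \LL_2(0, \delta)$. They are the conditions $y^{[1]}(0)/y(0) = -f(\lambda)$ with $\ind f = M$.
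\end{lemma}
\begin{proof}
(a) Put $\nu := l + 1$. The relation $\rho \approx x^\nu$ means that $w = \nu/x + s$ with $s \in \LL_2$. Then $q - l(l+1)x^{-2} = s' + 2\nu s/x + s^2 + \Lambda$, which is in $\WW_2^{-1}$ by Hardy's inequality. Conversely, let $q - l(l+1)x^{-2} = \sigma_1'$ with $\sigma_1 \in \LL_2$. We obtain such a $w$, with $\Lambda = 0$ and $s = \sigma_1 + r$, from a fixed point of
\[
  r \mapsto -x^{-2\nu} \int_0^x t^{2\nu} \big( 2\nu \sigma_1/t + (\sigma_1 + r)^2 \big) \,\du t.
\]
Since $2\nu \ge 1$, the two terms have norms at most $4\nu \|\sigma_1\|$ and $\sqrt{\delta} \, \|\sigma_1 + r\|^2$ in $\LL_2(0, \delta)$. For small $\delta$ the map is a contraction of the unit ball. The last claim follows from the remark after \eqref{eq:volterra}.

(b) Put $r := \rho^{(-1)^j}$, so that $v = r \, (A + B \int_0^x r^{-2})$. If $m = j$, then $A \ne 0$ and $\theta < 1/4$. Each of the relations $v \approx x^\theta$ and $r \approx x^\theta$ then gives $r^{-2} \in \LL_2$, and hence $v \approx r$. If $m = j - 1$, then $A = 0$, $B = 1$, $\theta > 3/4$ and $r = v \, (C + \int_x^\delta v^{-2})$. By Lemma~\ref{lem:hardy}, $v \approx x^\theta$ is equivalent to $r \approx x^{1 - \theta}$.

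(c) By (b) the requirement is $\rho \approx 1$, which forces $\sigma \in \LL_2(0, \delta)$. If $\sigma \in \LL_2(0, \delta)$, take $\rho(0) = 1$ and $\rho^{[1]}(0) = 0$.
\end{proof}

\subsection{Shifting the index}

The next lemma concerns an arbitrary interval $(0, a)$.

\begin{lemma} \label{lem:shift}
Let $\varphi$ be a regular solution of index $M$, let $\Lambda$ lie below the poles of $f$, and let $u$ be a positive solution for $\lambda = \Lambda$. Consider the equation with potential $q - 2(u'/u)'$.

\textup{(a)} If $u$ is a multiple of $\varphi(\cdot, \Lambda)$, then $D_u \varphi/(\Lambda - \lambda)$ is a regular solution of index $M - 1$ for this equation.

\textup{(b)} If $W(u, \varphi(\cdot, \Lambda)) > 0$, then $D_u \varphi$ is a regular solution of index $M + 1$ for this equation.
\end{lemma}
\begin{proof}
(a) Take $\rho = u$, so that $f(\Lambda) = 0$, and put $\widehat\varphi := D_u \varphi/(\Lambda - \lambda)$.

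If $M \le 1/2$, then $f = 0$. The function $\widehat\rho := u^{-1} \int_0^x u^2$ solves the new equation for $\lambda = \Lambda$, and $\widehat\rho \approx x^{1 - M}$. This holds by definition for $M > 0$, and by Lemma~\ref{lem:hardy}(a) for $M \le 0$. The $1/u$-coordinates of $\widehat\varphi$ and $\widehat\rho$ are $(\int_0^x u^2 z, z)$ and $(\int_0^x u^2, 1)$. Hence the $\widehat\rho$-coordinates of $\widehat\varphi$ tend to $(c, 0)$, and the required triple is $(\Lambda, \widehat\rho, 0)$.

If $M > 1/2$, the $1/u$-coordinates of $\widehat\varphi$ at $0$ are $c \, (f_\uparrow/(\lambda - \Lambda), f_\downarrow)$. This is a positive multiple of $(f^*_\downarrow, -f^*_\uparrow)$, with $f^*$ from \eqref{eq:star} and $\ind f^* = m - 1$. If $m$ is odd, then $f^*(\infty) = -1/h_0$. If $m$ is even, then $f(\infty) < 0$ and $f^*(\lambda) \sim -\lambda/f(\infty)$. So in each case of the definition, the function $v$ of $(\Lambda, 1/u, f^*)$ for the index $M - 1$ is a constant multiple of the function $v$ of $(\Lambda, u, f)$ for the index $M$. The exponent $\theta$ is the same, and the claim follows.

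(b) Let $M > -1/2$. If $u/\rho$ vanished at $0$, positivity of $u$ would give $W(\rho, u)(0) > 0$, and hence $W(u, \varphi(\cdot, \Lambda)) < 0$. So Lemma~\ref{lem:gauge} allows us to take $\rho = u$, and the hypothesis becomes $f(\Lambda) < 0$. The $1/u$-coordinates of $D_u \varphi$ at $0$ are $c \, (-f_\uparrow, (\Lambda - \lambda) f_\downarrow)$, a positive multiple of $(f^*_\downarrow, -f^*_\uparrow)$. We have $\ind f^* = m + 1$, $f^*(\Lambda) = 0$ and $f^{**} = f$. The comparison of the functions $v$ in (a) therefore shows that $(\Lambda, 1/u, f^*)$ has index $M + 1$.

Let $M \le -1/2$ and take $\rho = \varphi(\cdot, \Lambda)$. Then $u = \rho \, (A + B \int_x^\delta \rho^{-2})$ with $B = W(u, \rho) > 0$. The $1/u$-coordinates of $D_u \varphi$ are $(p u/\rho + B z, (\Lambda - \lambda) \varphi/u)$. They tend to $(B, 0)$, since $z(0) = 1$ and $p = O(\int_0^x \rho^2)$. It remains to see that $(\Lambda, 1/u, 0)$ has index $M + 1$. For $M \le -1$ this is Lemma~\ref{lem:hardy}(b). For $-1 < M \le -1/2$ the function $u$ is bounded, and $(\rho/u)' = B u^{-2}$ gives $u \int_0^x u^{-2} = \rho/B \approx x^{-M}$, as required.
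\end{proof}

\subsection{Asymptotics of regular solutions}

Let $k := \sqrt{\lambda}$ with $\re k \ge 0$, and $\tau := |\im k|$. Put
\[
  \JJ := \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad \Sigma := \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad E(t) := \begin{pmatrix} \cos(t + M\pi/2) \\ \sin(t + M\pi/2) \end{pmatrix},
\]
and, in terms of Bessel functions,
\[
  U(t) = \begin{pmatrix} U_1(t) \\ U_2(t) \end{pmatrix} := \sqrt{\frac{\pi t}{2}} \begin{pmatrix} J_{-M-1/2}(t) \\ J_{-M+1/2}(t) \end{pmatrix}, \qquad c_M := \frac{2^M \sqrt{\pi}}{\Gamma(1/2 - M)}.
\]

\begin{lemma} \label{lem:estimates}
Let $M \le 0$, $\Lambda = 0$, and let $\rho \approx x^{-M}$ be positive on $(0, a]$. Let $\varphi$ be the regular solution with $\varphi \sim c_M x^{-M}$ at $0$, and put $Z(x, k) := k^{-M} (\varphi, -D_\rho \varphi/k)^T$. Let $\kappa_n = n + O(1)$ be any complex sequence.

\textup{(a)} $|Z(x, k)| \le C e^{\tau x}$ on $(0, a]$. For fixed $x$, $Z(x, k) = E(kx) + o(e^{\tau x})$ as $|k| \to \infty$.

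\textup{(b)} $Z(a, \kappa_n) = E(\kappa_n a) + \ell_2(1)$.

\textup{(c)} If $M \le -1/2$ and $q_1 := q - M(M+1)x^{-2} \in \LL_2(0, a)$, then at $x = a$ and $k = \kappa_n$
\[
  k^{-M} (\varphi, -\varphi'/k)^T = E(ka + \omega_1/k) + \ell_2(1/n), \qquad \omega_1 := \frac{M(M+1)}{2a} - \frac{1}{2} \int_0^a q_1.
\]
\end{lemma}
\begin{proof}
With $s := w + M/x \in \LL_2(0, a)$, the equation reads $Z' = (k\JJ - M x^{-1} \Sigma + s \Sigma) Z$. For $s = 0$ it has the solution $U(kx)$. Let $G(x, t)$ be the transfer matrix for $s = 0$, and put $b(x) := \min\{1, |k|x\}^{-M}$. For $0 < t \le x$,
\begin{gather*}
  |U(kx)| \le C b(x) e^{\tau x}, \qquad U(kx) = E(kx) + O\big( e^{\tau x}/(1 + |k|x) \big), \\
  \|G(x, t)\| \le C e^{\tau(x - t)} \frac{b(x)}{b(t)}, \qquad G(x, t) = e^{k(x - t)\JJ} + O\Big( \frac{e^{\tau(x - t)}}{|k|t} \Big) \text{ if } |k|t \ge 1.
\end{gather*}
Up to the point $1/|k|$ these estimates follow from the power series and Gronwall's inequality. Beyond it they follow from the asymptotics of the Hankel functions. Iteration of
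\begin{equation} \label{eq:Z}
  Z(x) = U(kx) + \int_0^x G(x, t) s(t) \Sigma Z(t) \,\du t
\end{equation}
yields a solution with $|Z| \le C b(x) e^{\tau x}$. The integral is $o(x^{-M})$ as $x \to 0$, so this is the solution in the statement.

Put $d(x) := e^{-\tau x} |Z(x) - U(kx)|$. For $t \le 1/|k|$ the integrand in \eqref{eq:Z} is $O(e^{\tau x} |s(t)|)$. For $t \ge 1/|k|$ it differs from $s(t) e^{k(x - t)\JJ} \Sigma E(kt)$ by $O\big( e^{\tau x} |s(t)| (d(t) + 1/(|k|t)) \big)$. Since $\Sigma$ anticommutes with $\JJ$, we get $d(x) \le C g(x, k) + C \int_0^x |s| d$, where
\[
  g(x, k) := e^{-\tau x} \sum_\pm \Big| \int_0^x s(t) e^{\pm \iu k (x - 2t)} \,\du t \Big| + \int_0^a \frac{|s(t)| \,\du t}{1 + |k|t}.
\]
By Gronwall's inequality, $d(x) \le C g(x, k) + C \int_0^x |s(t)| g(t, k) \,\du t$. The function $g$ is bounded, and it tends to $0$ as $|k| \to \infty$, as one sees by approximating $s$ by smooth functions. This proves (a). The adjoints of the maps \eqref{eq:bessel} bound the $\ell_2$ norm of $g(x, \kappa_n)$ uniformly in $x$. Minkowski's inequality now gives (b).

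For (c), the vector $Y := k^{-M} (\varphi, -(\varphi' + M\varphi/x)/k)^T$ satisfies \eqref{eq:Z} with $s\Sigma$ replaced by $-k^{-1} q_1 B$, where $B := \left(\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\right)$. Indeed, the solution of that integral equation gives a solution of \eqref{eq:SL} asymptotic to $c_M x^{-M}$, and for $M \le -1/2$ there is only one. The matrix $B - \JJ/2$ anticommutes with $\JJ$. So one iteration and \eqref{eq:bessel} give, at $k = \kappa_n$,
\[
  Y(a) = U(ka) - \frac{1}{2k} \Big( \int_0^a q_1 \Big) \JJ E(ka) + \ell_2(1/n).
\]
It remains to use $E' = \JJ E$ and the expansion
\[
  \Big( U_1, U_2 + \frac{M}{t} U_1 \Big)^T = (U_1, -U_1')^T = E\Big( t + \frac{M(M+1)}{2t} \Big) + O(t^{-2}),
\]
valid when $\im t$ is bounded.
\end{proof}

\begin{lemma} \label{lem:normal}
Every boundary condition of index $M$ has exactly one regular solution such that, for each $x$, as $|\lambda| \to \infty$,
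\begin{equation} \label{eq:phi}
  k^{-M} (\varphi, -\varphi^{[1]}/k)^T = E(kx) + o(e^{\tau x}).
\end{equation}
The transformations of Lemma~\ref{lem:shift} preserve this normalization.
\end{lemma}
\begin{proof}
Formula \eqref{eq:phi} is not affected by shifting $\lambda$ or by replacing $\varphi^{[1]}$ with $D_\rho \varphi$. By \eqref{eq:darboux}, it holds for $\varphi$ if and only if it holds, with the shifted index, for either transformed solution. Across a compact subinterval of length $a$, the transfer matrix of $(y, -y^{[1]}/k)^T$ is $e^{ka\JJ} + o(e^{\tau a})$ \cite[Lemma 2.5]{SS03}. So it suffices to consider small $x$. For $M \le 0$ we apply Lemma~\ref{lem:estimates}(a). For $M > 0$ we apply Lemma~\ref{lem:shift}(a) near $0$ and use induction on $\lceil M \rceil$.
\end{proof}

From now on $\varphi$ is normalized by \eqref{eq:phi}. For integer $M \ge -1$ this is the normalization of \cite{G19}.

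\subsection{Characteristic function and spectral data}

Boundary conditions at $\pi$ are defined by the reflection $x \mapsto \pi - x$. A \emph{problem of index $(M, N)$} is the equation \eqref{eq:SL} together with boundary conditions of index $M$ at $0$ and $N$ at $\pi$. Let $\psi$ be the normalized regular solution at $\pi$, and let $F$ and $c_1$ play the roles of $f$ and $c$ there. The eigenvalues are the zeros of $\chi := W(\varphi, \psi)$. By \eqref{eq:phi},
\begin{equation} \label{eq:chi}
  \chi(\lambda) = k^{2L+1} \big( \sin (k + L)\pi + o(e^{\tau\pi}) \big).
\end{equation}
By Hadamard's theorem, $\chi$ is therefore determined by its zeros and $L$. We have
\begin{multline} \label{eq:green}
  W(\varphi(\cdot, \lambda), \varphi(\cdot, \mu))(x) = c^2 \big( f_\uparrow(\lambda) f_\downarrow(\mu) - f_\downarrow(\lambda) f_\uparrow(\mu) \big) \\ + (\lambda - \mu) \int_0^x \varphi(t, \lambda) \varphi(t, \mu) \,\du t,
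\end{multline}
and similarly for $\psi$. Taking $\mu = \overline\lambda$, we see that for each $x$ the functions $-\varphi^{[1]}/\varphi$ and $\psi^{[1]}/\psi$ are nonconstant Herglotz--Nevanlinna functions of $\lambda$. So is their sum $\chi/(\varphi\psi)$. The eigenvalues are thus real, and by \eqref{eq:chi} they form a sequence $\lambda_0 < \lambda_1 < \ldots$. Write $\psi(\cdot, \lambda_n) = \beta_n \varphi(\cdot, \lambda_n)$. The \emph{norming constants} are
\[
  \gamma_n := \int_0^\pi \varphi^2(x, \lambda_n) \,\du x + c^2 (f_\uparrow' f_\downarrow - f_\uparrow f_\downarrow')(\lambda_n) + \frac{c_1^2}{\beta_n^2} (F_\uparrow' F_\downarrow - F_\uparrow F_\downarrow')(\lambda_n) > 0,
\]
and $\{\lambda_n, \gamma_n\}_{n \ge 0}$ are the \emph{spectral data}. Letting $\mu \to \lambda$ in \eqref{eq:green} and in its analogue for $\psi$, we obtain
\begin{equation} \label{eq:beta}
  \chi'(\lambda_n) = \beta_n \gamma_n.
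\end{equation}
In particular, the zeros of $\chi$ are simple. The reflected problem has index $(N, M)$, the same function $\chi$, and the norming constants $\beta_n^2 \gamma_n = \chi'(\lambda_n)^2/\gamma_n$.

\begin{lemma} \label{lem:positive}
For $\lambda \le \lambda_0$ the solutions $\varphi$ and $\psi$ are positive on $(0, \pi)$, and $\chi(\lambda) < 0$ for $\lambda < \lambda_0$. Moreover, $\lambda_0$ lies below the poles of $f$ and $F$.
\end{lemma}
\begin{proof}
Fix $x$. By \eqref{eq:phi} and \eqref{eq:chi}, as $\lambda \to -\infty$ both $\varphi$ and $\psi$ are positive and $\chi/(\varphi\psi) \to -\infty$. This quotient increases to $+\infty$ as $\lambda$ approaches the smallest zero of $\varphi\psi$. Hence that zero exceeds $\lambda_0$. At the smallest pole $h_1$ of $f$ we have $z(0) = 0$ and $p(0) < 0$. So $\varphi(\cdot, h_1)$ is negative near $0$, and $h_1 > \lambda_0$. The same argument applies to $F$.
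\end{proof}

\section{Transformations} \label{sec:transf}

\subsection{Transformations between problems}

\begin{theorem} \label{thm:transf}
Consider a problem of index $(M, N)$ with spectral data $\{\lambda_n, \gamma_n\}_{n \ge 0}$. In each of the following cases, where $\varphi$ and $\psi$ are taken at $\lambda = \Lambda$, there is a problem with potential $q - 2(u'/u)'$ and the stated index and data.
\begin{itemize}
\item[(T1)] $\Lambda = \lambda_0$, $u = \varphi$: index $(M-1, N-1)$, data $\{\lambda_n, \gamma_n/(\lambda_n - \Lambda)\}_{n \ge 1}$.
\item[(T2)] $\Lambda < \lambda_0$, $u = \varphi + b\psi$, $b > 0$: index $(M+1, N+1)$, data $(\Lambda, -b\chi(\Lambda))$ followed by $\{\lambda_n, (\lambda_n - \Lambda)\gamma_n\}_{n \ge 0}$.
\item[(T3)] $\Lambda < \lambda_0$, $u = \varphi$: index $(M-1, N+1)$, data $\{\lambda_n, \gamma_n/(\lambda_n - \Lambda)\}_{n \ge 0}$.
\item[(T4)] $\Lambda < \lambda_0$, $u = \psi$: index $(M+1, N-1)$, data $\{\lambda_n, (\lambda_n - \Lambda)\gamma_n\}_{n \ge 0}$.
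\end{itemize}
The new characteristic functions are $\chi/(\Lambda - \lambda)$, $(\Lambda - \lambda)\chi$, $\chi$ and $\chi$ respectively.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:positive}, Lemma~\ref{lem:shift} applies at both endpoints. The new normalized regular solutions are $D_u \varphi$ and $-D_u \psi$, each divided by $\Lambda - \lambda$ if the corresponding index is lowered. Formula \eqref{eq:darboux} gives the characteristic functions. The number $\beta_n$ is replaced by $-\beta_n$, $-\beta_n$, $(\lambda_n - \Lambda)\beta_n$ and $\beta_n/(\lambda_n - \Lambda)$ respectively, so \eqref{eq:beta} gives the norming constants at the old eigenvalues. In (T2) the new regular solutions at $\lambda = \Lambda$ are $-b\chi(\Lambda)/u$ and $-\chi(\Lambda)/u$. By \eqref{eq:beta}, the new norming constant is $-b\chi(\Lambda)$.
\end{proof}

\begin{corollary} \label{cor:finite}
Let two sequences satisfy \eqref{eq:order} and differ in finitely many terms from the spectral data of a problem $\PP$ of index $(M, N)$. Then they are the spectral data of a problem of the same index. It is obtained from $\PP$ by finitely many transformations, during which the indices do not exceed $M$ and $N$.
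\end{corollary}
\begin{proof}
Applying (T1) and then (T4) with the same $\Lambda$ deletes the first pair, keeps the other pairs, and lowers $N$ by $2$. Applying (T3) and then (T2) inserts an arbitrary pair $(\Lambda, \gamma)$ with $\Lambda < \lambda_0$ and $\gamma > 0$, keeps the other pairs, and raises $N$ by $2$. Delete sufficiently many pairs, and then insert the same number.
\end{proof}

\subsection{Square integrable potentials}

Put $\mathcal{I} := (-\infty, -1/2] \cup \mathbb{Z}$. For $M \in \mathcal{I}$ let $Q_M(x) := M(M+1)x^{-2}$ if $M < 0$, and $Q_M := 0$ otherwise. A problem of index $(M, N) \in \mathcal{I}^2$ is \emph{of class $\LL_2$} if $q(x) - Q_M(x) - Q_N(\pi - x) \in \LL_2(0, \pi)$.

\begin{lemma} \label{lem:L2}
Let two problems be related, in either order, by one of \textup{(T1)--(T4)}. Let their potentials be $q$ and $\widehat q$, and their indices at $0$ be $M \in \mathcal{I}$ and $M - 1$ respectively. For each $a < \pi$, we have $q - Q_M \in \LL_2(0, a)$ if and only if $\widehat q - Q_{M-1} \in \LL_2(0, a)$.
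\end{lemma}
\begin{proof}
We have $q = w' + w^2 + \Lambda$ and $\widehat q = -w' + w^2 + \Lambda$. Here $w$ is the logarithmic derivative of the positive regular solution $\varphi(\cdot, \Lambda)$ of the problem with potential $q$. If $M \ge 0$, then $w \in \LL_2(0, a)$, and both conditions mean that $w \in \WW_2^1(0, a)$. If $M \le -1/2$, then $s := w + M/x \in \LL_2(0, a)$. The two differences equal $g_\pm + s^2 + \Lambda$, where $g_\pm := \pm s' - 2Ms/x$.

If $s', s/x \in \LL_2$, both differences are in $\LL_2$. Conversely, suppose that one of them is. Then the corresponding $g_\pm$ is summable, and
\[
  s = x^{2M} \int_0^x t^{-2M} g_+ \,\du t \qquad \text{or} \qquad s = x^{-2M} \Big( C + \int_x^a t^{2M} g_- \,\du t \Big).
\]
The first formula has no free constant because $x^{2M} \notin \LL_2$. Thus $s$ is bounded, and $g_\pm \in \LL_2$. Since $-2M \ge 1$, Hardy's inequalities give $s/x \in \LL_2$, and hence $s' \in \LL_2$.
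\end{proof}

\section{Direct spectral problems} \label{sec:direct}

\subsection{Asymptotics of eigenvalues and norming constants}

\begin{theorem} \label{thm:asymptotics}
The spectral data of every problem of index $(M, N)$ satisfy \eqref{eq:rough}. For every complex sequence $\kappa_n = n + O(1)$,
\begin{equation} \label{eq:chi2}
\begin{aligned}
  \chi(\kappa_n^2) &= \kappa_n^{2L+1} \big( \sin(\kappa_n + L)\pi + \ell_2(1) \big), \\
  \chi'(\lambda_n) &= (-1)^n \frac{\pi}{2} (n - L)^{2L} (1 + \ell_2(1)).
\end{aligned}
\end{equation}
If the problem is of class $\LL_2$, then \eqref{eq:fine} holds.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:transf} and Lemma~\ref{lem:L2}, it suffices to prove the assertions for the problem obtained by (T1). They are also unaffected by adding a constant to $q$. So we assume that $M, N \le -1$ and $\lambda_0 = 0$. The function
\[
  -\frac{\pi}{\Gamma(k - L) \Gamma(-k - L)} = \frac{\Gamma(k + L + 1)}{\Gamma(k - L)} \sin(k + L)\pi
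\]
is entire in $\lambda$, has the simple zeros $(n - L)^2$, $n \ge 0$, and satisfies \eqref{eq:chi}. We apply Rouch\'{e}'s theorem on the circles
\[
  \mathcal{C}_j := \{ |\lambda| = (j - L + 1/2)^2 \}
\]
and on small circles around the points $k = n - L$. This gives $k_n := \sqrt{\lambda_n} = n - L + o(1)$.

In the general case let $\vartheta = 0$ and $D = D_\rho$ with $\rho = \varphi(\cdot, 0)$. For a problem of class $\LL_2$ let $\vartheta = 1$ and $D = \du/\du x$. Apply Lemma~\ref{lem:estimates} at both endpoints with $a = \pi/2$. At $x = \pi/2$ and $k = \kappa_n$ we get
\begin{align*}
  (\varphi, -D\varphi/k) &= k^M \big( (\cos A, \sin A) + \ell_2(n^{-\vartheta}) \big), & A &:= (k + M)\pi/2 + \omega_1/k, \\
  (\psi, -D\psi/k) &= k^N \big( (\cos B, -\sin B) + \ell_2(n^{-\vartheta}) \big), & B &:= (k + N)\pi/2 + \omega_2/k,
\end{align*}
where $\omega_1$, $\omega_2$ are real constants, equal to zero if $\vartheta = 0$. Thus $\chi = k^{2L+1} (\sin(A + B) + R(k))$. Since $\kappa_n$ is arbitrary, the maxima of $|R|$ over the discs $|k - n + L| \le 1$ form an $\ell_2(n^{-\vartheta})$ sequence. By Cauchy's estimate, so do the numbers $R'(k_n)$. Consequently $A + B = n\pi + \ell_2(n^{-\vartheta})$ at $k = k_n$, which is the required formula for $k_n$. Moreover,
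\[
  \chi'(\lambda_n) = (-1)^n \frac{\pi}{2} k_n^{2L} (1 + \ell_2(n^{-\vartheta})), \qquad \beta_n = (-1)^n k_n^{N - M} (1 + \ell_2(n^{-\vartheta})).
\]
Now \eqref{eq:beta} gives the formula for $\gamma_n$.
\end{proof}

\subsection{Norming constants of the reflected problem}

A superscript $0$ will refer to a fixed reference problem $\PP^0$. Suppose that $\PP$ and $\PP^0$ have the same index and that $\lambda_0 = \lambda_0^0 = 0$. With $k_n := \sqrt{\lambda_n}$ we put
\[
  \eps_n := |k_n - k_n^0| + |\gamma_n/\gamma_n^0 - 1|, \qquad \|\eps\|_\vartheta^2 := \sum_{n \ge 0} (n + 1)^{2\vartheta} \eps_n^2, \quad \vartheta \in \{0, 1\}.
\]
Let $\widetilde\eps_n$ be the same quantities for the reflected problems.

\begin{lemma} \label{lem:reflect}
There are $\eps_*, C > 0$, depending only on $\PP^0$, such that $\|\eps\|_0 \le \eps_*$ implies $\|\widetilde\eps\|_\vartheta \le C \|\eps\|_\vartheta$. If $\eps_n = 0$ for large $n$, then $\widetilde\eps_n = O(n^{-2})$.
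\end{lemma}
\begin{proof}
It suffices to estimate $\chi'(\lambda_n)/(\chi^0)'(\lambda_n^0) - 1$. Hadamard's theorem and the limit $\lambda \to -\infty$ in \eqref{eq:chi} give $\chi/\chi^0 = \prod_{j \ge 1} (\lambda_j - \lambda)/(\lambda_j^0 - \lambda)$. Hence
\[
  \frac{\chi'(\lambda_n)}{(\chi^0)'(\lambda_n^0)} = \frac{\chi^0(\lambda_n)}{(\lambda_n - \lambda_n^0) (\chi^0)'(\lambda_n^0)} \prod_{j \ge 1,\, j \ne n} (1 + t_{nj}), \qquad t_{nj} := \frac{d_j}{\lambda_j^0 - \lambda_n},
\]
where $d_j := \lambda_j - \lambda_j^0 = O(j\eps_j)$, and the first factor is $1$ if $\lambda_n = \lambda_n^0$. This proves the last claim. By \eqref{eq:chi}, \eqref{eq:chi2} and Cauchy's estimate, the first factor is $1 + O(\eps_n)$. For $n = 0$ the product is $1 + O(\sum_j \eps_j/j)$. For $n \ge 1$ we have
\[
  t_{nj} = \frac{d_j}{2k_j^0} \Big( \frac{1}{k_j^0 - k_n} + \frac{1}{k_j^0 + k_n} \Big) = \frac{d_j}{2k_n} \Big( \frac{1}{k_j^0 - k_n} - \frac{1}{k_j^0 + k_n} \Big).
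\]
If $\eps_*$ is small, then $|k_j^0 - k_n| \ge c|j - n|$ and $|t_{nj}| \le 1/(2|j - n|)$. Therefore $\ln(1 + t_{nj})$ equals each of the numbers $d_j/(2k_j^0)$ and $d_j/(2k_n)$ multiplied by an expression of the form
\[
  \frac{1}{j - n} + O\Big( \frac{1}{(j - n)^2} + \frac{1}{j + n} \Big).
\]
The matrices with entries $(j - n)^{-1}$, $(j - n)^{-2}$ and $(j + n)^{-1}$, $j \ne n$, are bounded in $\ell_2$. Using the first number for $\vartheta = 0$ and the second for $\vartheta = 1$, we obtain the estimate.
\end{proof}

\section{Inverse spectral problems} \label{sec:inverse}

\subsection{Comparison of two problems}

For two problems $\PP$ and $\PP^0$ of the same index and a function $g(t)$, we write
\[
  \langle g(t) \rangle := \sum_{n=0}^\infty \Big( \frac{g(\lambda_n)}{\gamma_n} - \frac{g(\lambda_n^0)}{\gamma_n^0} \Big).
\]

\begin{lemma} \label{lem:mappings}
\textup{(a)} If $\PP$ and $\PP^0$ have the same spectral data, then they coincide.

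\textup{(b)} If $M \le 0$, then for all $x$ and $\lambda$
\begin{equation} \label{eq:maineq}
  \varphi(x, \lambda) = \varphi^0(x, \lambda) - \Big\langle \varphi(x, t) \int_0^x \varphi^0(y, t) \varphi^0(y, \lambda) \,\du y \Big\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$ and put $\Psi := \psi/\chi$. Then $W(\varphi, \Psi) = 1$, and by \eqref{eq:beta} the residue of $\Psi$ at $\lambda_n$ is $\varphi/\gamma_n$. Define
\[
  P_1 := \varphi \, (\Psi^0)^{[1]} - \Psi \, (\varphi^0)^{[1]}, \qquad P_2 := \Psi \varphi^0 - \varphi \Psi^0.
\]
Then $\varphi = P_1 \varphi^0 + P_2 (\varphi^0)^{[1]}$ and $\Psi = P_1 \Psi^0 + P_2 (\Psi^0)^{[1]}$. By \eqref{eq:phi} and \eqref{eq:chi}, $P_1 \to 1$ and $P_2 \to 0$ uniformly on the circles $\mathcal{C}_j$. For large $j$ these circles enclose exactly the first $j + 1$ eigenvalues of each problem. Cauchy's formula gives
\[
  P_1(\lambda) = 1 - \Big\langle \frac{\varphi(x, t) (\varphi^0)^{[1]}(x, t)}{\lambda - t} \Big\rangle, \qquad P_2(\lambda) = \Big\langle \frac{\varphi(x, t) \varphi^0(x, t)}{\lambda - t} \Big\rangle,
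\]
where the remainders of the series tend to zero locally uniformly in $\lambda$.

If the spectral data agree, then $P_1 = 1$ and $P_2 = 0$. So $\varphi = \varphi^0$ and $\Psi = \Psi^0$, which proves (a). For (b), substitute the two expansions into the formula for $\varphi$ and use \eqref{eq:green} with constant $f$. The result extends to the eigenvalues by continuity.
\end{proof}

When $\lambda_0 = 0$, we denote by $\rho$ the eigenfunction $\varphi(\cdot, 0)$, and put $w := \rho'/\rho$.

\begin{lemma} \label{lem:apriori}
Let $M, N \le -2$ and $a < \pi$. Let $\PP^0$ have $\lambda_0^0 = 0$ and $w^0 = -M/x$ on $(0, a)$. There are $\eps_*, C > 0$, depending only on $\PP^0$ and $a$, with the following property. If $\PP$ has the same index, $\lambda_0 = 0$, $\|\eps\|_0 \le \eps_*$ and $\sum \eps_n < \infty$, then $s := w - w^0$ satisfies
\[
  \|s\|_{\LL_2(0, a)} \le C \|\eps\|_0.
\]
If in addition $\|\eps\|_1 < \infty$, then $s \in \WW_2^1(0, a)$ and $s(0) = 0$.
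\end{lemma}
\begin{proof}
\emph{Step 1: a formula for $s$.} Let $\widehat\varphi := -D_\rho \varphi/\lambda$ and $\widehat\varphi^0$ be the regular solutions of the problems obtained by (T1). For $x, y \in (0, a]$ put
\begin{align*}
  K(x, y) &:= -\langle \varphi(x, t) \varphi^0(y, t) \rangle, & H(x, y) &:= \langle \varphi^0(x, t) \varphi^0(y, t) \rangle, \\
  \widehat K(x, y) &:= -\langle t \widehat\varphi(x, t) \widehat\varphi^0(y, t) \rangle, & \widehat H(x, y) &:= \langle t \widehat\varphi^0(x, t) \widehat\varphi^0(y, t) \rangle.
\end{align*}
By Lemma~\ref{lem:estimates}(a), the functions $\varphi$, $\varphi^0$, $k\widehat\varphi$, $k\widehat\varphi^0$ are $O(|k|^M)$ for $\tau \le 1$, uniformly on $(0, a]$. By Cauchy's estimate and \eqref{eq:rough}, the $n$-th terms of these four series, and of $\langle \varphi \widehat\varphi^0 \rangle$, are $O(\eps_n)$ uniformly. So the series converge uniformly to bounded functions. Multiplying \eqref{eq:maineq} by $\varphi^0(y, \lambda)$ and applying $\langle \cdot \rangle$ in $\lambda$, we get
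\begin{equation} \label{eq:GL}
  K(x, y) + H(x, y) + \int_0^x K(x, \xi) H(\xi, y) \,\du \xi = 0.
\end{equation}
The norming constants of the transformed problems are $\gamma_n/\lambda_n$ and $\gamma_n^0/\lambda_n^0$. Hence the same equation holds for $\widehat K$ and $\widehat H$.

Since $\int_0^x \rho^0 \varphi^0 = \rho^0 \widehat\varphi^0$, formula \eqref{eq:maineq} at $\lambda = 0$ reads $\rho/\rho^0 = 1 - \langle \varphi \widehat\varphi^0 \rangle$. We differentiate it termwise, using $\varphi' = w\varphi - t\widehat\varphi$ and $(\widehat\varphi^0)' = \varphi^0 - w^0 \widehat\varphi^0$. This gives $s\rho/\rho^0 = s(\rho/\rho^0 - 1) + K(x, x) - \widehat K(x, x)$, that is,
\begin{equation} \label{eq:s}
  s(x) = K(x, x) - \widehat K(x, x).
\end{equation}

\emph{Step 2: the kernels $H$ and $\widehat H$.} On $(0, a]$ we have $(\varphi^0, k\widehat\varphi^0)^T = k^M U(kx)$. Put $V := U_1^2 - U_2^2$. Recall that $U' = (\JJ - M t^{-1} \Sigma) U$, and note that $U(t) = O(t^2)$ at $0$ because $M \le -2$. It follows that $U_1$, $U_2$, $V$ and their first two derivatives all have the form
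\begin{equation} \label{eq:form}
  A e^{\iu c t} + B e^{-\iu c t} + O(1/(1 + t)), \qquad t > 0, \quad c \in \{1, 2\}.
\end{equation}
The absence of a constant term in $V$ is essential here.

The term $n = 0$ of $H$ is $O(\eps_0) (xy)^{-M}$, and that of $\widehat H$ is zero. For $n \ge 1$ the numbers $\alpha_n := k_n^{2M}/\gamma_n$ are bounded, and $\alpha_n - \alpha_n^0 = O(\eps_n)$. Interpolate linearly between $(\alpha_n^0, k_n^0)$ and $(\alpha_n, k_n)$, and write each term as the integral of its derivative with respect to the interpolation parameter. The remaining parts of $H$ and $\widehat H$ then become averages of sums of three series of the form
\[
  x^i y^j \sum_{n \ge 1} a_n g_1(\kappa_n x) g_2(\kappa_n y), \qquad i, j \in \{0, 1\}, \quad g_1, g_2 \in \{U_1, U_2, U_1', U_2'\}.
\]
Here $a_n = O(\eps_n)$, $\kappa_n = n + O(1)$ and $\kappa_n \ge c_0 n$ with $c_0 > 0$, with constants depending only on $\PP^0$. Likewise, the remaining part of $H(x, x) - \widehat H(x, x)$ is an average of sums of two series $x^i \sum a_n g(\kappa_n x)$ with $g \in \{V, V'\}$. By \eqref{eq:form} and \eqref{eq:bessel}, with norms in $\LL_2(0, a)$,
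\begin{equation} \label{eq:H}
  \sup_x \|H(x, \cdot)\| + \sup_x \|\widehat H(x, \cdot)\| + \|H(x, x) - \widehat H(x, x)\| \le C \|\eps\|_0.
\end{equation}
If $\|\eps\|_1 < \infty$, then $\{\kappa_n a_n\} \in \ell_2$, and the same bounds apply to the series differentiated in $x$. In that case $x \mapsto H(x, \cdot)$ and $x \mapsto \widehat H(x, \cdot)$ are Lipschitz maps into $\LL_2(0, a)$, and $H(x, x) - \widehat H(x, x) \in \WW_2^1(0, a)$.

\emph{Step 3: conclusion.} For small $\eps_*$ the integral operator with kernel $H$ has norm at most $1/2$. So \eqref{eq:GL} and \eqref{eq:H} give $\|K(x, \cdot)\|_{\LL_2(0, x)} \le C\|\eps\|_0$, and
\[
  R(x) := K(x, x) + H(x, x) = -\int_0^x K(x, \xi) H(\xi, x) \,\du \xi = O(\|\eps\|_0^2).
\]
The same holds for the analogous function $\widehat R$. By \eqref{eq:s},
\[
  s(x) = \widehat H(x, x) - H(x, x) + R(x) - \widehat R(x),
\]
and the first claim follows.

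Now let $\|\eps\|_1 < \infty$. Subtracting the equations \eqref{eq:GL} for two points $x < x'$ and using the boundedness of $K$ and $H$, we find that $\|K(x', \cdot) - K(x, \cdot)\|_{\LL_2(0, x)} = O(x' - x)$. Hence $R$ is Lipschitz, and so is $\widehat R$. Thus $s \in \WW_2^1(0, a)$. All four terms of $s$ tend to zero as $x \to 0$.
\end{proof}

\subsection{Inverse problem by eigenvalues and norming constants}

\begin{theorem} \label{thm:main}
Let $M$ and $N$ be arbitrary real numbers. Two real sequences $\{\lambda_n\}_{n \ge 0}$ and $\{\gamma_n\}_{n \ge 0}$ are the spectral data of a problem of index $(M, N)$ if and only if they satisfy \eqref{eq:order} and \eqref{eq:rough}. This problem is unique.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thm:asymptotics}, and uniqueness is Lemma~\ref{lem:mappings}(a). For existence, note that $\{\lambda_n, \gamma_n/(\lambda_n - \lambda_0)\}_{n \ge 1}$ satisfy the conditions with $(M - 1, N - 1)$ in place of $(M, N)$. If these are the data of a problem, then (T2) with $\Lambda = \lambda_0$ and a suitable $b$ produces a problem with the given data. So we may assume that $M, N \le -2$.

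Let $\rho^0$ be continuous, and a positive multiple of $x^{-M}$ on $(0, \pi/2]$ and of $(\pi - x)^{-N}$ on $[\pi/2, \pi)$. Let $\PP^0$ be the problem with potential $(w^0)' + (w^0)^2$ and the triple $(0, \rho^0, 0)$ at both endpoints. It has the positive eigenfunction $\rho^0$. Since its eigenfunctions are orthogonal, Lemma~\ref{lem:positive} shows that $\lambda_0^0 = 0$.

Fix $n_0 \ge 1$. For $j \ge n_0$, and for $j = \infty$, let $\mathcal{D}_j$ consist of the given pairs for $n_0 \le n \le j$ and of the pairs $(\lambda_n^0, \gamma_n^0)$ for all other $n$. Both sets of pairs satisfy \eqref{eq:rough}. So for large $n_0$ every $\mathcal{D}_j$ satisfies \eqref{eq:order}, and the corresponding norms $\|\eps\|_0$ are as small as we wish, uniformly in $j$. For finite $j$, Corollary~\ref{cor:finite} provides a problem $\PP_j$ with data $\mathcal{D}_j$. By Lemma~\ref{lem:reflect}, Lemma~\ref{lem:apriori} applies with $a = \pi/2$ both to $\PP_j$ and to its reflection. Hence the functions $s_j := w_j - w^0$ are bounded in $\LL_2(0, \pi)$. We pass to a subsequence converging weakly to some $s$.

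Put $\rho := \rho^0 \exp \int_0^x s$ and $w := w^0 + s$. Let $\PP$ be the problem with potential $w' + w^2$ and the triple $(0, \rho, 0)$ at both endpoints. It has index $(M, N)$. The problem $\PP_j$ is defined in the same way by $\rho_j := \rho^0 \exp \int_0^x s_j$, and $\rho_j/\rho \to 1$ uniformly on $(0, \pi)$. By \eqref{eq:volterra} and the normalization $\varphi \sim c_M x^{-M}$, we have $(\varphi_j, D_{\rho_j} \varphi_j) \to (\varphi, D_\rho \varphi)$ at $x = \pi/2$, locally uniformly in $\lambda$. The same is true for $\psi_j$, so $\chi_j \to \chi$ locally uniformly. By Hurwitz's theorem, the eigenvalues of $\PP$ are those of $\mathcal{D}_\infty$. The numbers $\beta_n$ converge as well, and by \eqref{eq:beta} so do the norming constants. Thus $\PP$ has the spectral data $\mathcal{D}_\infty$. One more application of Corollary~\ref{cor:finite} corrects the first $n_0$ pairs.
\end{proof}

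\begin{remark}
For $M < 1/4$ the boundary conditions of index $M$ are exactly those given by triples $(\Lambda, \rho, 0)$ with $\rho \approx x^{-M}$. This simple description cannot be used beyond $1/4$. For $1/4 \le M < 1/2$ such triples still have index $M$, by Lemma~\ref{lem:hardy}(a), and all their regular solutions satisfy $\varphi \approx x^{-M}$. But the triple with $f = 0$ and $\rho = (x^M + cx^{1-M})^{-1}$, $c \ne 0$, also has index $M$, since $v = x^{1-M}/(1 - 2M)$, and here $\rho \not\approx x^{-M}$. By uniqueness, the simpler class realizes only a part of the sequences \eqref{eq:order}--\eqref{eq:rough}. At $M = 1/2$ logarithms appear, an example being $\rho = x^{-1/2}/\ln(c/x)$.
\end{remark}

\subsection{Inverse problem for square integrable potentials}

\begin{theorem} \label{thm:L2}
Let $M, N \in (-\infty, -1/2] \cup \mathbb{Z}$. Two real sequences are the spectral data of a problem of index $(M, N)$ and class $\LL_2$ if and only if they satisfy \eqref{eq:order} and \eqref{eq:fine} for some real $\omega$. This problem is unique.
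\end{theorem}
\begin{proof}
By Theorems~\ref{thm:asymptotics} and~\ref{thm:main}, it remains to show that a problem $\PP$ whose data satisfy \eqref{eq:fine} is of class $\LL_2$. The transformation (T1) preserves \eqref{eq:fine}. So by Lemma~\ref{lem:L2} we may assume that $M, N \le -2$.

Put $a := 2\pi/3$. Define $\PP^0$ as in the previous proof, but now from a smooth positive $\rho^0$ which is a multiple of $x^{-M}$ on $(0, a]$ and of $(\pi - x)^{-N}$ near $\pi$. This problem and its reflection are of class $\LL_2$, so their data satisfy \eqref{eq:fine}. After adding a constant to $q$, the problems $\PP$ and $\PP^0$ have the same $\omega$. Using Corollary~\ref{cor:finite}, replace sufficiently many initial pairs of the data of $\PP$ by those of $\PP^0$. We obtain a problem $\PP_1$ with $\lambda_0 = 0$ and $\|\eps\|_1$ as small as we wish; in particular, $\sum \eps_n < \infty$.

By Lemma~\ref{lem:apriori} and Hardy's inequality, the function $s$ of $\PP_1$ satisfies $s', s/x \in \LL_2(0, a)$. So the potential of $\PP_1$ differs from $Q_M$ by $s' - 2Ms/x + s^2 \in \LL_2(0, a)$. By Lemma~\ref{lem:L2}, $q - Q_M \in \LL_2(0, a)$ as well.

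By Lemma~\ref{lem:reflect}, the data of the reflection of $\PP_1$ satisfy \eqref{eq:fine}. What we have just proved therefore applies to this reflection. Since $2a > \pi$, the problem $\PP_1$ is of class $\LL_2$, and by Lemma~\ref{lem:L2} so is $\PP$.
\end{proof}

\begin{remark}
Take $M = -l-1$ and $N = -1$ with any real $l \ge -1/2$. We find that $q_1 \mapsto \{\lambda_n, \gamma_n\}$, for the operator $-\du^2/\du x^2 + l(l+1)x^{-2} + q_1$ with $y = O(x^{l+1})$ at $0$ and $y(\pi) = 0$, is a bijection from the real space $\LL_2(0, \pi)$ onto the set of sequences satisfying \eqref{eq:order} and
\begin{align*}
  \lambda_n &= (n + 1 + l/2)^2 + \mathrm{const} + \ell_2(1), \\
  \gamma_n &= \frac{\pi}{2} (n + 1 + l/2)^{-2l-2} (1 + \ell_2(1/n)).
\end{align*}
Here $\gamma_n = \int_0^\pi \varphi^2(x, \lambda_n) \,\du x$ with $\varphi \sim c_{-l-1} x^{l+1}$.
\end{remark}

\subsection{Inverse problems by two spectra and by one spectrum}

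\begin{theorem}
Let $N$ be real. Two sequences $\{\lambda_n\}_{n \ge 0}$ and $\{\mu_n\}_{n \ge 0}$ are the spectra of a problem of index $(0, N)$ and of the problem obtained from it by imposing $y(0) = 0$ in place of the condition at $0$, if and only if $\lambda_0 < \mu_0 < \lambda_1 < \mu_1 < \ldots$ and
\[
  \sqrt{\lambda_n} = n - N/2 + \ell_2(1), \qquad \sqrt{\mu_n} = n - (N - 1)/2 + \ell_2(1).
\]
The two spectra determine the problem.
\end{theorem}
\begin{proof}
The second problem has index $(-1, N)$ and characteristic function $\xi = -\psi(0, \cdot)$. The function $-\chi/\xi$ is a Herglotz--Nevanlinna function tending to $-\infty$ as $\lambda \to -\infty$, and $\chi$ and $\xi$ have no common zeros. Together with Theorem~\ref{thm:asymptotics}, this proves necessity. Since $\beta_n = -\xi(\lambda_n)$, we have
\begin{equation} \label{eq:two}
  \gamma_n = -\chi'(\lambda_n)/\xi(\lambda_n),
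\end{equation}
which proves uniqueness.

Conversely, Theorem~\ref{thm:main} provides some problems of indices $(0, N)$ and $(-1, N)$ with the given spectra. Let $\chi$ and $\xi$ be their characteristic functions, and define $\gamma_n$ by \eqref{eq:two}. These numbers are positive by interlacing, and $\gamma_n = \pi/2 + \ell_2(1)$ by \eqref{eq:chi2}. The problem with data $\{\lambda_n, \gamma_n\}$ has the characteristic function $\chi$. By \eqref{eq:two}, the characteristic function $\xi_1$ of its Dirichlet counterpart agrees with $\xi$ at every $\lambda_n$. The entire function $(\xi_1 - \xi)/\chi$ tends to zero on the circles $\mathcal{C}_j$, so $\xi_1 = \xi$.
\end{proof}

A problem is \emph{symmetric} if it coincides with its reflection. The last theorem extends \cite[Theorem 5.4]{G19} to all real indices.

\begin{theorem}
Let $M$ be real. Every strictly increasing sequence with $\sqrt{\lambda_n} = n - M + \ell_2(1)$ is the spectrum of exactly one symmetric problem of index $(M, M)$.
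\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} there are problems of index $(M, M)$ with this spectrum, and they all have the same function $\chi$. The reflection of such a problem has the norming constants $\chi'(\lambda_n)^2/\gamma_n$. By uniqueness, the problem is symmetric if and only if $\gamma_n = |\chi'(\lambda_n)|$ for all $n$. These numbers satisfy \eqref{eq:rough} by \eqref{eq:chi2}, so Theorem~\ref{thm:main} yields exactly one such problem.
\end{proof}

\end{document}
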